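\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\nn}{\mathsf{n}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\title{Shockpeakons, antipeakons and overlapping peakons\\ in the Geng--Xue equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the initial value problem for the multi-shockpeakon ODEs of the Geng--Xue equation, for any number of sites, in any order, and with arbitrary real amplitudes. Explicit formulas were known for positive non-overlapping peakons and for $1+1$ shockpeakons. The exponential pieces of which the solution consists turn out to obey a closed system, which we solve by determinants built from the initial data. Each shock position then takes one quadrature, which cannot always be avoided. We find the exact threshold for global existence when shocks are added to a positive interlacing solution. We also show that a site with peakons in both components needs one additional variable, and we solve the resulting system.
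\end{abstract}

\tableofcontents

\section{Introduction}

The Geng--Xue equation \cite{GX} is the integrable system
\begin{equation}\label{GX}
\begin{gathered}
m_t+(m_xu+3mu_x)v=0,\qquad n_t+(n_xv+3nv_x)u=0,\\
m=u-u_{xx},\qquad n=v-v_{xx}.
\end{gathered}
\end{equation}
It contains Novikov's equation ($u=v$) and the Degasperis--Procesi equation ($v=1$). With the latter it shares the discontinuous waves called \emph{shockpeakons}, which were introduced by Lundmark \cite{L}. For \eqref{GX} they have the form
\begin{equation}\label{ansatz}
\begin{aligned}
u(x,t)&=\sum_{k=1}^N\bigl(m_k-s_k\sgn(x-x_k)\bigr)e^{-|x-x_k|},\\
v(x,t)&=\sum_{k=1}^N\bigl(n_k-r_k\sgn(x-x_k)\bigr)e^{-|x-x_k|},
\end{aligned}
\end{equation}
where $x_1<\dots<x_N$. We call site $k$ an \emph{$X$-site} if $n_k=r_k=0$, and a \emph{$Y$-site} if $m_k=s_k=0$. Sites where all four amplitudes vanish are discarded. A configuration is \emph{non-overlapping} if each site is of one of these two types. Lundmark and Szmigielski \cite[Theorem~2.1]{LS17} proved that a non-overlapping configuration is a distributional solution of \eqref{GX} exactly when
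\begin{equation}\label{ode}
\begin{aligned}
\dot x_k&=uv,\\
\dot m_k&=m_k(uv_x-2u_xv)+s_k(uv+u_xv_x),&\dot s_k&=s_k(2uv_x-u_xv),\\
\dot n_k&=n_k(u_xv-2uv_x)+r_k(uv+u_xv_x),&\dot r_k&=r_k(2u_xv-uv_x).
\end{aligned}
\end{equation}
Here, and whenever a function is evaluated at a site, $u$, $u_x$, $v$, $v_x$ stand for the averages of the one-sided limits at~$x_k$. A site with $s_k=r_k=0$ is an ordinary \emph{peakon}, and a peakon solution with only positive amplitudes is called \emph{pure}.

Pure peakon solutions with $K+K$ sites of alternating type (the \emph{interlacing} case) were computed by inverse spectral methods in \cite{LS16,LS17}. Shuaib and Lundmark \cite{SL} extended this to pure non-overlapping peakons in an arbitrary order. Their formulas are obtained by a sequence of limits, and are expressed through parameters whose dependence on the initial data is not worked out. Beyond the pure case, \cite{LS17} studies a $2+2$ peakon--antipeakon collision and integrates the $1+1$ shockpeakon ODEs. It leaves open how to solve \eqref{ode} with more shockpeakons, whether these ODEs are Lax integrable (Example~1.4 there), and whether overlapping peakons can be given a meaning (Remark~2.3 there). See \cite{LS22} for a survey. Recent work on blow-up and global existence \cite{LY} concerns strong solutions, a class which does not include \eqref{ansatz}.

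Our purpose is to remove all three restrictions in \cite{SL}: positivity, absence of shocks, and absence of overlapping peakons. The main result, Theorems \ref{thm:states} and~\ref{thm:positions}, gives the solution of \eqref{ode} and its maximal interval of existence for \emph{every} non-overlapping initial configuration. There is one set of formulas for all orderings, and multiple, complex or resonant eigenvalues need no special treatment. Overlapping peakons are covered by Theorems \ref{thm:limit} and~\ref{thm:overlap}.

Three stronger statements suggest themselves, and we show that all of them are false. Shock positions need not be elementary functions (Example~\ref{ex:elliptic}). A peakon solution cannot always be continued for all time by compressive shockpeakons (Theorem~\ref{thm:continuation}). And the initial values of $u$ and~$v$ do not determine the motion of overlapping peakons (Remark~\ref{rem:nonunique}). Our results on large-time behaviour are more limited than the solution formulas, since they concern only shocks added to pure interlacing solutions.

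\begin{remark}
The starting point is an observation in \cite[Section~11]{SL}: a group of adjacent peakons of one type acts on the other sites only through two exponential moments. We use such moments as the unknowns. The resulting system is solved by a variant of the factorization method of Kostant and Symes for the Toda lattice \cite{Ko,Sy}. Determinant formulas in terms of the initial data are known for the Camassa--Holm equation \cite{McK}, and piecewise linear analogues of shockpeakons were studied for a forced Burgers equation in \cite{LS08}. The additional variable at an overlapping site is a signed area, and plays the role that the L\'evy area has for rough paths \cite{Ly}.
\end{remark}

Section~\ref{sec:review} recalls the facts about interlacing solutions that we need, and Section~\ref{sec:notation} introduces the new variables. Two examples follow in Section~\ref{sec:examples}. The solution formulas are stated in Section~\ref{sec:formulas} and proved in Section~\ref{sec:proofs}. The last three sections deal with asymptotics, collisions and overlapping peakons.

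\section{Review of the pure interlacing case}\label{sec:review}

The facts in this section are used only in Section~\ref{sec:asymptotics}. Consider one of the pure interlacing solutions from \cite{LS17} (for $N=2K$) or \cite{SL} (for $N=2K+1$), with $N\ge3$ and an $X$-site on the far left. Denote the position and amplitude of site $k$ by $\tilde x_k$ and $\tilde m_k$, whatever its type. The solution depends on two increasing sequences of positive eigenvalues, $\lambda_i$ and~$\mu_j$. Put $c_0=0$ and
\[
(c_1,\dots,c_{N-1})=
\begin{cases}
(1/\lambda_K,\,1/\mu_{K-1},\,1/\lambda_{K-1},\,\dots,\,1/\mu_1,\,1/\lambda_1),&N=2K,\\
(1/\lambda_K,\,1/\mu_K,\,1/\lambda_{K-1},\,\dots,\,1/\lambda_1,\,1/\mu_1),&N=2K+1,
\end{cases}
\]
so that $c_k<c_{k+2}$.

\begin{theorem}[{\cite{LS17}; \cite[Theorems 7.1, 10.1 and 12.1]{SL}}]\label{thm:known}
The solution is global and free from collisions, and each $e^{2\tilde x_k}$ is a quotient of finite positive combinations of real exponentials in~$t$. As $t\to+\infty$, for $1\le k\le N-1$,
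\[
\tilde x_k=\tfrac12(c_{k-1}+c_k)t+\mathrm{const}+o(1),\qquad
\ln\tilde m_k=\tfrac12(c_k-c_{k-1})t+\mathrm{const}+o(1),
\]
while
\[
\tilde x_N-\tilde x_{N-1}=O(e^{-c_{N-2}t}),\qquad
\ln\tilde m_N=\tfrac12(c_{N-2}-c_{N-1})t+\mathrm{const}+o(1).
\]
\end{theorem}

The rate for the last gap is read off from the formulas for the two rightmost positions in \cite[Sections 5 and~8]{SL}. Because of the form of $e^{2\tilde x_k}$, the velocities converge to the slopes of the asymptotes.

\section{Additional notation}\label{sec:notation}

Let $\V$ be the space of functions $\phi=\phi^+e^x+\phi^-e^{-x}$ with real coefficients. The Wronskian
\[
W(\phi,\psi)=\phi\psi_x-\phi_x\psi=2(\phi^-\psi^+-\phi^+\psi^-)
\]
is an antisymmetric bilinear form on~$\V$. A dot on an element of $\V$ acts on its coefficients.

\begin{definition}
For $0\le k\le N$, the \emph{states} $p_k,q_k\in\V$ are the functions that agree with $u,v$ between $x_k$ and $x_{k+1}$, where $x_0=-\infty$ and $x_{N+1}=+\infty$. We write
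\[
f_k=p_k-p_{k-1},\quad g_k=q_k-q_{k-1},\quad
\bar p_k=\tfrac12(p_{k-1}+p_k),\quad \bar q_k=\tfrac12(q_{k-1}+q_k),
\]
and $\beta_k=W(p_k,q_k)$. The functions $f_k$ and $g_k$ are the \emph{jumps}.
\end{definition}

From \eqref{ansatz},
\begin{equation}\label{jump}
f_k=-2m_k\sinh(x-x_k)-2s_k\cosh(x-x_k),
\end{equation}
and $g_k$ is the same with $n_k,r_k$. Since
\begin{equation}\label{bc}
p_0^-=q_0^-=p_N^+=q_N^+=0,
\end{equation}
the jumps determine the states, and $\beta_0=\beta_N=0$. At an $X$-site $g_k=0$, and at a $Y$-site $f_k=0$. By the \emph{state equations} we mean the following polynomial system of ODEs for the remaining jumps:
\begin{equation}\label{state}
\begin{aligned}
\dot p_k-\beta_kp_k&=\dot p_{k-1}-\beta_{k-1}p_{k-1}&&\text{at an $X$-site},\\
\dot q_k+\beta_kq_k&=\dot q_{k-1}+\beta_{k-1}q_{k-1}&&\text{at a $Y$-site}.
\end{aligned}
\end{equation}
This system does not contain the positions, and it is invariant under $p\leftrightarrow q$. When it is considered on its own, we allow jumps to be zero.

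\begin{proposition}\label{prop:equiv}
For non-overlapping configurations, \eqref{ode} is equivalent to \eqref{state} together with
\begin{equation}\label{speed}
\dot x_k=\bar p_k(x_k)\,\bar q_k(x_k).
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{speed} is the first equation in \eqref{ode}. At an $X$-site, \eqref{state} can be written
\begin{equation}\label{fdot}
\dot f_k=W(\bar p_k,q_k)f_k+W(f_k,q_k)\bar p_k .
\end{equation}
Here $W(\bar p_k,q_k)=uv_x-u_xv$ and $W(f_k,q_k)=2m_kv-2s_kv_x$, evaluated at~$x_k$. Two elements of $\V$ are equal if they have the same value and slope at~$x_k$. So by \eqref{jump}, equation \eqref{fdot} says that
\begin{align*}
-\dot s_k+m_k\dot x_k&=-s_k(uv_x-u_xv)+(m_kv-s_kv_x)u,\\
-\dot m_k+s_k\dot x_k&=-m_k(uv_x-u_xv)+(m_kv-s_kv_x)u_x.
\end{align*}
With $\dot x_k=uv$, these are the equations for $s_k$ and $m_k$ in \eqref{ode}. The $Y$-sites follow by symmetry.
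\end{proof}

Since \eqref{fdot} is linear and homogeneous in $f_k$, a nonzero jump stays nonzero.

\begin{definition}\label{def:matrices}
Let $f=(f_1,\dots,f_N)$ and $g=(g_1,\dots,g_N)$ be rows, and let $p=(p_1,\dots,p_N)^T$, $q=(q_1,\dots,q_N)^T$ and $\one=(1,\dots,1)^T$ be columns. The superscripts $\pm$ are applied entrywise. Define the strictly triangular $N\times N$ matrices $M$ and $Z$ by
\[
M_{ij}=W(f_j,q_i-q_j)\quad(i>j),\qquad Z_{ij}=W(f_j,q_j-q_i)\quad(i<j),
\]
and let
\[
A=M+2q^-f^+ .
\]
Let $B$ be the matrix obtained from $A$ by using $(g,p)$ in place of $(f,q)$. A subscript $[k]$ denotes the leading $k\times k$ block of a matrix, or the first $k$ entries of a vector.
\end{definition}

\section{Examples}\label{sec:examples}

The state equations make it easy to check particular solutions, so we give two of them before the general formulas.

\begin{example}[An elliptic integral]\label{ex:elliptic}
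Take four sites of types $Y,X,X,Y$. With $\xi=e^t$, let
\begin{gather*}
p_0=p_1=\xi^{-2}e^x,\qquad p_2=\frac{e^x+e^{-x}}{\xi^2+\xi^{-1}},\qquad p_3=p_4=\xi e^{-x},\\
q_0=\bigl(\tfrac32\xi^{-1}+1\bigr)e^x,\qquad q_1=q_2=q_3=\tfrac12\xi^{-1}e^x+\xi^2e^{-x},\qquad q_4=\bigl(\tfrac32\xi^2+1\bigr)e^{-x}.
\end{gather*}
Then $\beta_1=-2$, $\beta_2=(\xi^{-1}-2\xi^2)/(\xi^2+\xi^{-1})$ and $\beta_3=1$, and \eqref{state} holds. Let sites $1$, $2$ and~$4$ be peakons. They are located at the zeros of their jumps:
\[
e^{2x_1}=\frac{\xi^3}{1+\xi},\qquad e^{2x_2}=\xi^3,\qquad e^{2x_4}=\xi^3+2\xi .
\]
At site $3$ we put a shock. In terms of $\eta=(\xi^{-3}e^{2x_3}-1)^{-1}$ and $\theta=\xi^3/(1+\xi^3)$, equation \eqref{speed} becomes $\dot\eta=(2-\frac32\theta)\eta-\frac12\theta$. One solution is
\[
e^{2x_3}=\xi^3+\xi\sqrt{1+\xi^3}\,\left(1-\frac12\int_1^\xi\frac{dz}{\sqrt{1+z^3}}\right)^{-1}.
\]
At $t=0$ the numbers $e^{2x_k}$ are $\frac12,\,1,\,1+\sqrt2,\,3$, so this is a shockpeakon solution near $t=0$. The integral is an elliptic integral of the first kind, which is not elementary. Hence $x_3(t)$ is not an elementary function.
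\end{example}

\begin{example}[Two successive collisions]\label{ex:collision}
Take three sites of types $X,X,Y$, and for $t<0$ let
\begin{gather*}
p_0=e^x,\qquad p_1=\frac{e^{-x}-\frac12e^x}{e^{-t}-1},\qquad p_2=p_3=e^{t-x},\\
q_0=q_1=q_2=\tfrac12e^{x-t},\qquad q_3=\tfrac32e^{-x}.
\end{gather*}
Here $\beta_1=e^{-t}/(e^{-t}-1)$ and $\beta_2=1$, and \eqref{state} holds. Placing each site at the zero of its jump gives a peakon solution with $m_1>0>m_2$, $n_3>0$ and
\[
e^{-2x_1}=e^{-t}-\tfrac12,\qquad e^{2x_2}=2e^t,\qquad e^{2x_3}=3e^t.
\]
The first two sites meet at $t=0$. The function $u$ stays bounded between them, since $u_{xx}=u$ there, and it tends to a profile with a downward jump. For $t>0$ we delete $p_1$ and keep the other states. By \eqref{speed}, the position $x_*$ of the new shock satisfies $\dot z=\frac12z(z-1)$, where $z=e^{2x_*-t}$. Thus
\[
e^{2x_*}=\frac{2e^t}{2-e^{t/2}} .
\]
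At time $t_*=2\ln\frac43$ the shock in $u$ reaches the peakon in~$v$, and all amplitudes have finite nonzero limits.
\end{example}

\section{Solution formulas}\label{sec:formulas}

The formulas are built from the following five functions, to be computed in the order given. On the right-hand sides, $A$, $B$, $Z$, $f$, $g$ and~$q$ denote the values \emph{at $t=0$}.
\begin{equation}\label{ingredients}
\begin{aligned}
w(t)&=e^{tA}\one,\\
\chi(t)&=-g^+e^{tB}\one,\\
\psi(t)&=q+e^x\int_0^t\dot\chi(\tau)\,w(\tau)\,d\tau,\\
\Omega(t)&=e^{tA}-2\int_0^te^{(t-\tau)A}\,\psi^+(\tau)\,f^-e^{\tau Z}\,d\tau,\\
\phi(t)&=f^+\Omega(t)\,e^x+f^-e^{tZ}\,e^{-x}.
\end{aligned}
\end{equation}
Thus $\chi$ is a scalar, $w$ is a column, $\Omega$ is a matrix, and $\psi$ and $\phi$ are a column and a row with entries in~$\V$. All coefficients are \emph{exponential polynomials}, that is, finite linear combinations of functions $t^je^{\gamma t}$ with $\gamma\in\mathbf C$.

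For a column $z$, let $D_k[z]$ be the determinant of $\Omega_{[k]}$ with its last column replaced by $z_{[k]}$. Put
\[
\Theta_k=\det\Omega_{[k]},\qquad D_k=D_k[w],\qquad \Theta_0=D_0=1 .
\]
All $\Theta_k$ and $D_k$ equal $1$ at $t=0$.

\begin{theorem}\label{thm:states}
For any sequence of site types and any real initial values, the solution of \eqref{state} is $p_0=-f^+(0)w\,e^x$, $q_0=\chi e^x$ and
\begin{equation}\label{solution}
p_k=p_0+\phi_{[k]}\,\Omega_{[k]}^{-1}\,w_{[k]},\qquad q_k=\frac{D_k[\psi]}{D_k},\qquad 1\le k\le N .
\end{equation}
Its maximal interval of existence is the largest open interval $I_0\ni0$ on which no $\Theta_k$ or $D_k$ vanishes. On this interval
\begin{equation}\label{beta}
\exp\int_0^t\beta_k\,d\tau=\frac{D_k}{\Theta_k},
\end{equation}
and the characteristic polynomials of $A$ and $B$ are constant.
\end{theorem}

It remains to locate the sites. Let $F_k=f_k+g_k\ne0$ be the jump at site~$k$. On $I_0$ define
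\[
h_k=\frac{F_k^-e^x-F_k^+e^{-x}}{2(F_k^+)^2+2(F_k^-)^2},\qquad
E_k=\left(\frac{D_{k-1}D_k}{\Theta_{k-1}\Theta_k}\right)^{\pm3/2},
\]
with the upper sign at $X$-sites and the lower sign at $Y$-sites. If site $k$ is a peakon at $t=0$, let $\zeta_k=F_k$. Otherwise let $\zeta_k=h_k-y_kF_k$, where
\begin{equation}\label{quadrature}
y_k(t)=\frac1{E_k(t)}\left(\frac{h_k(x_k)}{F_k(x_k)}\bigg|_{t=0}+\int_0^tE_k\Bigl(W(\dot h_k,h_k)+W(\bar p_k,h_k)\,W(\bar q_k,h_k)\Bigr)d\tau\right).
\end{equation}

\begin{theorem}\label{thm:positions}
For every non-overlapping initial configuration, the solution of \eqref{ode} is
\begin{gather*}
e^{2x_k}=-\zeta_k^-/\zeta_k^+,\\
s_k=-\tfrac12f_k(x_k),\quad m_k=-\tfrac12\partial_xf_k(x_k),\quad
r_k=-\tfrac12g_k(x_k),\quad n_k=-\tfrac12\partial_xg_k(x_k),
\end{gather*}
with the jumps taken from Theorem~\ref{thm:states}. Its maximal interval of existence is the largest open interval $I$, with $0\in I\subseteq I_0$, on which the numbers $-\zeta_k^-/\zeta_k^+$ are finite, positive and strictly increasing in~$k$.
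\end{theorem}

In particular, at every peakon site the quantities $e^{2x_k}$, $m_ke^{-x_k}$ and $n_ke^{-x_k}$ are quotients of exponential polynomials, even if there are antipeakons or shocks elsewhere.

\section{Proofs}\label{sec:proofs}

\subsection{Lax equations}

Consider a solution of \eqref{state}, and write
\[
G_{ij}=W(f_j,q_i),\qquad \kappa_j=G_{jj},\qquad \alpha_j=\beta_j-\kappa_j=W(p_{j-1},q_j).
\]
Let $\kappa$ be the row $(\kappa_1,\dots,\kappa_N)$. Define a lower and an upper triangular matrix by
\[
L_{ii}=-\alpha_i,\quad L_{ij}=\kappa_j\ \ (i>j),\qquad\quad U_{ii}=-\beta_i,\quad U_{ij}=-G_{ij}\ \ (i<j).
\]
The $(i,j)$ entry of $L-U$ is $W(f_j,q_{\min(i,j)})$. Since $G=2(q^+f^--q^-f^+)$, this gives
\begin{equation}\label{LU}
L-U=\one\kappa-Z=G-M=2q^+f^--A .
\end{equation}

\begin{lemma}\label{lem:lax}
The following identities hold:
\begin{gather}
\dot f^+=-f^+L,\qquad \dot f^-=f^-(Z-U),\qquad \dot q=Lq+\dot q_0\one,\qquad L\one=-A\one,\label{vec}\\
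\dot A=[L,A],\qquad \dot Z=[U,Z].\label{lax}
\end{gather}
\end{lemma}

\begin{proof}
At an $X$-site $\alpha_k=\beta_{k-1}$, and at a $Y$-site $\alpha_k=\beta_k$. Hence, at every site,
\[
\dot f_k=\beta_kp_k-\alpha_kp_{k-1},\qquad \dot g_k=\beta_{k-1}q_{k-1}-\alpha_kq_k .
\]
Rewriting the first equation and summing the second, we get
\begin{gather}
\dot f_j=\alpha_jf_j+\kappa_jp_j=\beta_jf_j+\kappa_jp_{j-1},\label{f1}\\
\dot q_i-\dot q_j=\beta_jq_j-\alpha_iq_i+\sum_{j<l<i}\kappa_lq_l\qquad(0\le j<i).\label{q1}
\end{gather}
Inserting $p_j=p_N-\sum_{i>j}f_i$ into \eqref{f1} gives $\dot f=-fL+p_N\kappa$. By \eqref{LU} and $f\one=p_N-p_0$, this also equals $f(Z-U)+p_0\kappa$. The first two identities in \eqref{vec} now follow from \eqref{bc}. The third is \eqref{q1} with $j=0$. For the fourth, note that $2q_i^-f^+\one=-2q_i^-p_0^+=W(p_0,q_i)$, so that
\[
(A\one)_i=\sum_{j<i}(G_{ij}-\kappa_j)+W(p_0,q_i)=\alpha_i-\sum_{j<i}\kappa_j=-(L\one)_i .
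\]

Next let $i>j$, with sums running over $j<l<i$. By \eqref{f1} and \eqref{q1},
\[
\dot M_{ij}=\alpha_jM_{ij}+\kappa_j\bigl(W(p_j,q_i)-\beta_j\bigr)+\beta_j\kappa_j-\alpha_i(M_{ij}+\kappa_j)+\sum\kappa_l(M_{lj}+\kappa_j).
\]
Since $\alpha_i-W(p_j,q_i)=\sum(M_{il}+\kappa_l)$, this reduces to
\[
\dot M_{ij}=(\alpha_j-\alpha_i)M_{ij}+\sum(\kappa_lM_{lj}-M_{il}\kappa_j)=[L,M]_{ij}.
\]
The matrix $q^-f^+$ satisfies the same equation, because $\dot q^-=Lq^-$ and $\dot f^+=-f^+L$. Thus $\dot A=[L,A]$.

Finally let $i<j$, with sums running over $i<l<j$. The second form of \eqref{f1}, together with \eqref{q1}, gives
\[
\dot Z_{ij}=\beta_jZ_{ij}+\kappa_j\bigl(\alpha_j-W(p_{j-1},q_i)\bigr)+\beta_iG_{ij}-\alpha_j\kappa_j+\sum\kappa_lG_{lj}.
\]
Here $W(p_{j-1},q_i)=\beta_i+\sum G_{il}$. Using $Z_{ab}=\kappa_b-G_{ab}$ for $a<b$, we find
\begin{align*}
\dot Z_{ij}&=(\beta_j-\beta_i)Z_{ij}+\sum(\kappa_lG_{lj}-G_{il}\kappa_j)\\
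&=(\beta_j-\beta_i)Z_{ij}+\sum(Z_{il}G_{lj}-G_{il}Z_{lj})=[U,Z]_{ij}.\qedhere
\end{align*}
\end{proof}

\subsection{The states}

\begin{proof}[Proof of Theorem~\ref{thm:states}]
Let $J$ be the maximal interval of existence. On $J$, define $\Lambda$ and $\Upsilon$ by $\dot\Lambda=L\Lambda$ and $\dot\Upsilon=U\Upsilon$, both equal to the identity at $t=0$. They are invertible, $\Lambda$ is lower triangular, and $\Upsilon$ is upper triangular. By \eqref{lax},
\[
A(t)\Lambda=\Lambda A(0),\qquad Z(t)\Upsilon=\Upsilon Z(0).
\]
So $A$ is isospectral, and by symmetry so is~$B$. We claim that the functions \eqref{ingredients} are
\begin{equation}\label{identify}
w=\Lambda^{-1}\one,\qquad\chi=q_0^+,\qquad\psi=\Lambda^{-1}q,\qquad\Omega=\Lambda^{-1}\Upsilon,\qquad\phi=f\Upsilon,
\end{equation}
where $f$ and $q$ are now taken at time~$t$.

First, $\frac d{dt}\Lambda^{-1}\one=-\Lambda^{-1}L\one=\Lambda^{-1}A\one=A(0)\Lambda^{-1}\one$, which gives the formula for~$w$. By \eqref{vec}, $f^+\Lambda$ is constant, and hence
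\[
p_0^+=-f^+\one=-f^+(0)\,e^{tA(0)}\one .
\]
Applying this to the solution with $p$ and $q$ interchanged gives $q_0^+=\chi$. Then $\frac d{dt}\Lambda^{-1}q=\dot q_0\,w$, which gives the formula for~$\psi$. Next, $\frac d{dt}f^-\Upsilon=f^-Z\Upsilon=f^-\Upsilon Z(0)$, so $f^-\Upsilon=f^-(0)e^{tZ(0)}$. By \eqref{LU},
\[
\frac d{dt}\Lambda^{-1}\Upsilon=\Lambda^{-1}(A-2q^+f^-)\Upsilon=A(0)\,\Lambda^{-1}\Upsilon-2\psi^+f^-(0)\,e^{tZ(0)},
\]
and variation of constants gives $\Lambda^{-1}\Upsilon=\Omega$. Lastly, $f^+\Upsilon=f^+\Lambda\Omega=f^+(0)\Omega$. This proves \eqref{identify}.

Because of the triangularity, \eqref{identify} can be truncated:
\[
\Lambda_{[k]}\Omega_{[k]}=\Upsilon_{[k]},\quad\Lambda_{[k]}w_{[k]}=\one_{[k]},\quad\Lambda_{[k]}\psi_{[k]}=q_{[k]},\quad\phi_{[k]}=f_{[k]}\Upsilon_{[k]} .
\]
Therefore $\phi_{[k]}\Omega_{[k]}^{-1}w_{[k]}=f_{[k]}\one_{[k]}=p_k-p_0$. Now multiply the matrices whose determinants are $\Theta_k$, $D_k$ and $D_k[\psi]$ from the left by $\Lambda_{[k]}$. The three products are upper triangular and differ only in the last column, whose bottom entry is $\Upsilon_{kk}$, $1$ and~$q_k$, respectively. Hence $D_k\neq0$ and
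\[
D_k[\psi]=q_kD_k,\qquad \Theta_k=\Upsilon_{kk}D_k=D_k\exp\Bigl(-\int_0^t\beta_k\,d\tau\Bigr).
\]
This proves \eqref{solution} and \eqref{beta} on~$J$, and shows that $J\subseteq I_0$. If an endpoint of $J$ belonged to $I_0$, then by \eqref{solution} the solution would have a finite limit there, contrary to maximality. So $J=I_0$.
\end{proof}

\subsection{The positions}

\begin{proof}[Proof of Theorem~\ref{thm:positions}]
Let $J$ now be the maximal interval for \eqref{ode}. By Proposition~\ref{prop:equiv} we have $J\subseteq I_0$, and the states are those of Theorem~\ref{thm:states}. The amplitude formulas follow from \eqref{jump}. By symmetry it is enough to locate an $X$-site. The equation for $s_k$ shows that $s_k$ vanishes either identically or nowhere. In the first case $x_k$ is the zero of $f_k$, as claimed.

In the second case we drop the index $k$, so that $f$ and $q$ denote single functions, and we put $y=h(x_k)/f(x_k)$ and $\gamma=W(\bar p,q)$. Since $W(f,h)=1$, every $z\in\V$ has the expansion
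\begin{equation}\label{expand}
z=W(z,h)f+W(f,z)h .
\end{equation}
Use \eqref{speed}, then \eqref{fdot}, and then \eqref{expand} with $z=q$. With all functions evaluated at $x_k$,
\[
\dot y=\frac{\dot hf-h\dot f+\bar pq}{f^2}=\frac{\eta}{f}-\gamma y,\qquad\text{where}\quad\eta=\dot h+W(q,h)\bar p .
\]
Differentiating $W(f,h)=1$ gives $W(f,\dot h)=-\gamma-W(f,q)W(\bar p,h)$. Hence
\[
W(f,\eta)=-\gamma-W\bigl(\bar p,\;W(f,q)h+W(q,h)f\bigr)=-2\gamma .
\]
Expanding $\eta$ by \eqref{expand}, we obtain the linear equation
\[
\dot y=-3\gamma y+W(\dot h,h)+W(\bar p,h)W(q,h).
\]
Here $\gamma=\frac12(\beta_{k-1}+\beta_k)$, so $E_k$ is an integrating factor, by \eqref{beta}. At a $Y$-site $\gamma$ is replaced by $-\frac12(\beta_{k-1}+\beta_k)$, which explains the sign in~$E_k$. Thus $y=y_k$, and $x_k$ is the zero of~$\zeta_k$.

It follows that $J\subseteq I$. If an endpoint of $J$ belonged to $I$, the formulas would show that all variables have finite limits there, with distinct positions. The solution could then be extended, so $J=I$.
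\end{proof}

\section{Asymptotics}\label{sec:asymptotics}

In this section we assume that initially $0\le s_k<m_k$ at the $X$-sites and $0\le r_k<n_k$ at the $Y$-sites. Let $\sigma_k$ be the ratio $s_k/m_k$ or $r_k/n_k$. By \eqref{jump}, site $k$ has the same jump as a peakon with
\[
\tilde x_k=x_k-\artanh\sigma_k,\qquad\tilde m_k=(m_k+n_k)\sqrt{1-\sigma_k^2}.
\]
Suppose that $\tilde x_1<\dots<\tilde x_N$ at $t=0$. The pure peakon solution $(\tilde u,\tilde v)$ with these initial data will be called the \emph{shadow} of the given solution. The two solutions have the same states, so the relations above persist. Evaluating the shadow at $\tilde x_k$, define
\[
b_k=\tilde u\tilde v+\tilde u_x\tilde v_x>0,\qquad
\rho_k=\exp\int_0^t(\tilde u\tilde v_x+\tilde u_x\tilde v)\,d\tau,\qquad
\Gamma_k=\int_0^\infty\rho_kb_k\,dt\in(0,\infty].
\]

\begin{lemma}\label{lem:sigma}
At a site with a shock, \eqref{speed} is equivalent to
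\begin{equation}\label{sigma}
\frac1{\sigma_k(t)}=\frac1{\rho_k(t)}\left(\frac1{\sigma_k(0)}-\int_0^t\rho_kb_k\,d\tau\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $d=x_k-\tilde x_k$. Then $\bar p_k(x_k)=\tilde u\cosh d+\tilde u_x\sinh d$, and likewise for $\bar q_k$. So \eqref{speed} reads $\dot d=b_k\sinh^2d+(\dot\rho_k/\rho_k)\sinh d\cosh d$. For $y=\coth d=1/\sigma_k$ this means $\dot y=-(\dot\rho_k/\rho_k)y-b_k$.
\end{proof}

\begin{theorem}\label{thm:threshold}
Suppose that the shadow is one of the interlacing solutions in Section~\ref{sec:review}.
\begin{enumerate}
\item For $k\le N-1$, the number $\Gamma_k$ is finite if and only if $c_k<c_{k-1}$, that is, if and only if $\tilde m_k\to0$ as $t\to+\infty$.
\item The solution exists for all $t\ge0$ if and only if site $N-1$ has no shock and $\sigma_k(0)\,\Gamma_k\le1$ at every site $k\le N-2$ with a shock. Otherwise a shock reaches its right neighbour in finite time, with bounded amplitudes.
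\item Suppose that the solution exists for all $t\ge0$. Then $\sigma_N\to0$. At a site $k\le N-2$ with a shock,
\[
\begin{aligned}
\sigma_k&\sim\mathrm{const}\cdot e^{-(c_{k-1}-c_k)t/2}&&\text{if }\sigma_k(0)\,\Gamma_k<1,\\
\sigma_k&\to\frac{c_{k-1}-c_k}{c_{k-1}+c_k}&&\text{if }\sigma_k(0)\,\Gamma_k=1 .
\end{aligned}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The coefficients.} Let $k\le N-1$ be an $X$-site; the $Y$-sites are symmetric. At $\tilde x_k$ we have
\[
\frac{|\tilde u_x|}{\tilde u}\le\sum_i\frac{\tilde m_i}{\tilde m_k}\,e^{-|\tilde x_i-\tilde x_k|},
\]
where the sum is over the other $X$-sites. By Theorem~\ref{thm:known}, a term with $i<k$ is $O(e^{(c_i-c_k)t})$, and a term with $i>k$ is $O(e^{(c_{k-1}-c_{i-1})t})$. All of these decay exponentially. The velocity $\tilde u\tilde v$ converges and $|\tilde v_x|\le\tilde v$, so $\tilde u_x\tilde v$ and $\tilde u_x\tilde v_x$ also decay exponentially. By \eqref{ode}, $\rho_k=(\tilde m_k(t)/\tilde m_k(0))\exp\bigl(3\int_0^t\tilde u_x\tilde v\,d\tau\bigr)$. Hence
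\begin{equation}\label{rho}
\rho_k\sim\mathrm{const}\cdot e^{(c_k-c_{k-1})t/2},\qquad b_k\to\tfrac12(c_{k-1}+c_k)>0 .
\end{equation}
This proves part~1. Together with \eqref{sigma} it also gives the two formulas in part~3.

\emph{The last site.} Say that it is a $Y$-site. There $\tilde u_x=-\tilde u$ and $\tilde v_x\le0$, so $-\dot\rho_N/\rho_N=b_N\ge\tilde u\tilde v$. If the site has a shock, \eqref{sigma} gives $1/\sigma_N-1=(1/\sigma_N(0)-1)/\rho_N$. So in any case $x_N$ is defined and finite for all $t\ge0$, and
\begin{equation}\label{last}
0\le x_N-\tilde x_N=O\bigl(e^{-\tilde x_N}\bigr)=O\bigl(e^{-(c_{N-2}+c_{N-1})t/2}\bigr).
\end{equation}

\emph{Necessity.} Suppose that the solution exists for all $t\ge0$. At a shock $\sigma_k$ stays positive, so $\sigma_k(0)\Gamma_k\le1$ by \eqref{sigma}. If site $N-1$ had a shock, then \eqref{sigma} and \eqref{rho} would give
\[
x_{N-1}-\tilde x_{N-1}\ge\sigma_{N-1}\ge\sigma_{N-1}(0)\rho_{N-1}\ge\mathrm{const}\cdot e^{-c_{N-2}t/2}.
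\]
But $x_N-\tilde x_{N-1}=o(e^{-c_{N-2}t/2})$, by \eqref{last} and Theorem~\ref{thm:known}. This contradicts $x_{N-1}<x_N$.

\emph{Sufficiency.} Let $k\le N-2$ be a shock with $\sigma_k(0)\Gamma_k\le1$, say at an $X$-site, and let $y(t)$ be the right-hand side of \eqref{sigma}. By \eqref{rho}, $y$ has a limit in $(1,\infty]$. At a time when $y=1$ we would have
\[
\dot y=-(\tilde u+\tilde u_x)(\tilde v+\tilde v_x)<0,
\]
because both components have a peakon at or to the right of $\tilde x_k$. Then $y$ could never return above~$1$. So $y>1$ for all $t\ge0$, and $x_k=\tilde x_k+\artanh(1/y)$ is a solution of \eqref{speed} for all $t\ge0$, with $x_k-\tilde x_k$ bounded. At a time when $x_k=\tilde x_{k+1}$ we would have
\[
\frac d{dt}(x_k-\tilde x_{k+1})=(\bar p_k-p_k)\,q_k\big|_{\tilde x_{k+1}}=\tilde m_k\sinh(\tilde x_{k+1}-\tilde x_k)\,\tilde v(\tilde x_{k+1})>0 .
\]
Then $x_k$ would stay to the right of $\tilde x_{k+1}$ forever, which is impossible since $\tilde x_{k+1}-\tilde x_k\to\infty$. Thus $x_k<\tilde x_{k+1}\le x_{k+1}$. The same inequalities are trivial if site $k$ is a peakon. By Proposition~\ref{prop:equiv}, the solution exists for all $t\ge0$.

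\emph{Breakdown.} The states are global, and $\tilde x_1\le x_k\le x_N$. So on a bounded time interval the positions, velocities and amplitudes are bounded, and the solution can only end with $x_k=x_{k+1}$ for some~$k$. Site $k$ must then have a shock, since otherwise $x_k=\tilde x_k<\tilde x_{k+1}\le x_{k+1}$.
\end{proof}

\section{Collisions}\label{sec:collisions}

If sites $k$ and $k+1$ have the same type, adding their state equations eliminates $p_k$ and~$q_k$. Deleting these states therefore leaves a solution of \eqref{state} with $N-1$ sites. This extends the theorem on effective positions and amplitudes \cite[Theorem~11.4]{SL} to shocks and arbitrary signs. It also shows that when two sites of the same type merge into one shockpeakon, and the other states are regular at that time, those states are given by the same formulas before and after the collision. This happened at $t=0$ in Example~\ref{ex:collision}.

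The second collision in that example is of a different kind. The jump of the velocity $uv$ at site $k$ is $-2\delta_k$, where $\delta_k=s_kv(x_k)+r_ku(x_k)$. We call a solution \emph{compressive} if all $\delta_k\ge0$. This is the analogue of the entropy condition for Degasperis--Procesi shockpeakons \cite{L}.

\begin{lemma}\label{lem:compress}
For a compressive solution with $\sum_i(|m_i|+|s_i|+|n_i|+|r_i|)\le C$, and for $k<l$,
\[
\frac d{dt}(x_l-x_k)\le2C^2(x_l-x_k)-\sum_{i=k}^l\delta_i .
\]
\end{lemma}

\begin{proof}
We have $\dot x_k=uv(x_k^+)+\delta_k$ and $\dot x_l=uv(x_l^-)-\delta_l$. Between $x_k$ and $x_l$, the function $uv$ has slope at most $2C^2$ and jumps $-2\delta_i\le0$.
\end{proof}

By a \emph{continuation} of a profile $(u,v)$ given at time $t_0$, we mean a compressive non-overlapping solution of \eqref{ode} on some interval $(t_0,t_1)$, with bounded amplitudes, which tends to that profile in $L^1$ as $t\downarrow t_0$.

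\begin{theorem}\label{thm:continuation}
A profile can have a continuation only if it is a non-overlapping configuration \eqref{ansatz}, and the continuation is then the solution in Theorem~\ref{thm:positions}. In particular, the three-peakon solution in Example~\ref{ex:collision} has a unique continuation past $t=0$, and that solution has no continuation past~$t_*$.
\end{theorem}

\begin{proof}
Along a continuation the right-hand sides of \eqref{ode} are bounded, so all variables have limits as $t\downarrow t_0$. By Lemma~\ref{lem:compress} and Gronwall's inequality, the limiting positions are distinct. The amplitudes at each site satisfy a homogeneous linear system with bounded coefficients, so they do not all tend to zero. Hence the profile is a non-overlapping configuration with the same sites, and it determines the solution. In Example~\ref{ex:collision} the solution is compressive for $0<t<t_*$, while at time $t_*$ both $u$ and $v$ are singular at the same point.
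\end{proof}

We do not know whether some wider notion of solution gives a natural continuation past such a collision.

\section{Overlapping peakons}\label{sec:overlap}

We now let $m_k$ and $n_k$ both be nonzero at the same site, and regard such a site as the limit of a narrow cluster. We take $s_k=r_k=0$. The reason is Lemma~\ref{lem:compress}: in a compressive cluster with bounded amplitudes, $\int\sum\delta_i\,dt$ is at most a constant times the initial width, so no jump of $uv$ survives in the limit.

It turns out that the limit depends on one more variable $a_k$ per site, and is governed by
\begin{equation}\label{ext}
\begin{aligned}
\dot x_k&=uv,\\
\dot m_k&=m_k(uv_x-2u_xv)+a_ku,\\
\dot n_k&=n_k(u_xv-2uv_x)-a_kv,\\
\dot a_k&=-a_k(uv_x+u_xv)+m_kn_k(n_ku-m_kv).
\end{aligned}
\end{equation}

By a \emph{regular solution} we mean either a non-overlapping peakon solution, with any number of peakons, or a classical solution of \eqref{GX} with $m,n$ of class $C^1$ and compactly supported. In both cases let $\mm$ and $\nn$ be the measures $\frac12m$ and $\frac12n$, so that $u=e^{-|x|}*\mm$ and $v=e^{-|x|}*\nn$. They have no common atoms. They are transported by the flow of $uv$, and along the flow they are multiplied at the rates $uv_x-2u_xv$ and $u_xv-2uv_x$, respectively.

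Fix points $x_1^0<\dots<x_N^0$. For small $\varepsilon>0$, consider a regular solution $(u^\varepsilon,v^\varepsilon)$ whose measures are initially supported in the intervals $[x_k^0-\varepsilon,x_k^0+\varepsilon]$. Let $I_k(t)$ and $x_k^\varepsilon(t)$ be the images of the $k$th interval and its midpoint under the flow, and put
\[
m_k^\varepsilon=\mm(I_k),\qquad n_k^\varepsilon=\nn(I_k),\qquad
a_k^\varepsilon=\iint_{I_k\times I_k}\sgn(y-x)\,d\mm(x)\,d\nn(y).
\]

\begin{theorem}\label{thm:limit}
Suppose that these solutions exist on $[0,T]$, and that the total variations of $\mm$ and $\nn$ are at most $C$ there, independently of~$\varepsilon$. Suppose also that $m_k^\varepsilon,n_k^\varepsilon,a_k^\varepsilon$ converge at $t=0$ as $\varepsilon\to0$. Then $x_k^\varepsilon,m_k^\varepsilon,n_k^\varepsilon,a_k^\varepsilon$ converge uniformly on $[0,T]$ to the solution of \eqref{ext} with the limiting initial values. Moreover, $u^\varepsilon$ and $v^\varepsilon$ converge uniformly to the corresponding functions \eqref{ansatz}.
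\end{theorem}

\begin{proof}
The velocity field has Lipschitz constant at most $2C^2$. So the intervals $I_k(t)$ have length $O(\varepsilon)$, and their mutual distances are bounded below. Let $u,v$ be the functions \eqref{ansatz} formed from $x_k^\varepsilon,m_k^\varepsilon,n_k^\varepsilon$. Then $u^\varepsilon-u$ and $v^\varepsilon-v$ are $O(\varepsilon)$ uniformly, and for $x\in I_k$,
\[
u_x^\varepsilon(x)=u_x(x_k^\varepsilon)+S_\mm(x)+O(\varepsilon),\qquad S_\mm(x)=\int_{I_k}\sgn(z-x)\,d\mm(z),
\]
and likewise for $v_x^\varepsilon$. In the rest of the proof $u,u_x,v,v_x$ are evaluated at $x_k^\varepsilon$, and integrals are taken over~$I_k$. Up to $O(\varepsilon)$, the growth rates of $\mm$ at $x$ and of $\nn$ at $y$ are
\[
uv_x-2u_xv+uS_\nn(x)-2vS_\mm(x)\qquad\text{and}\qquad u_xv-2uv_x+vS_\mm(y)-2uS_\nn(y).
\]
By antisymmetry, $\int S_\mm\,d\mm=\int S_\nn\,d\nn=0$ and $\int S_\nn\,d\mm=-\int S_\mm\,d\nn=a_k^\varepsilon$. This gives the first three equations in \eqref{ext}, up to $O(\varepsilon)$.

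The flow preserves order. Hence $\dot a_k^\varepsilon$ is the integral of the sum of the two rates against $\sgn(y-x)\,d\mm(x)\,d\nn(y)$. That is,
\[
\dot a_k^\varepsilon=-a_k^\varepsilon(uv_x+u_xv)+uP-vQ+O(\varepsilon),
\]
where
\begin{align*}
P&=\iiint\bigl(\sgn(y-x)\sgn(z-x)+2\sgn(x-y)\sgn(z-y)\bigr)\,d\mm(x)\,d\nn(y)\,d\nn(z),\\
Q&=\iiint\bigl(2\sgn(y-x)\sgn(z-x)+\sgn(x-y)\sgn(z-y)\bigr)\,d\mm(x)\,d\nn(y)\,d\mm(z).
\end{align*}
Symmetrize $P$ in $y,z$ and $Q$ in $x,z$. Both integrands become
\[
\sgn(y-x)\sgn(z-x)+\sgn(x-y)\sgn(z-y)+\sgn(x-z)\sgn(y-z),
\]
which equals $1$ unless $x=y=z$. That diagonal has measure zero, since there are no common atoms. So $P=m_k^\varepsilon(n_k^\varepsilon)^2$ and $Q=(m_k^\varepsilon)^2n_k^\varepsilon$, which gives the last equation in \eqref{ext}, up to $O(\varepsilon)$.

The approximate solutions thus satisfy \eqref{ext} with an error $O(\varepsilon)$, and they stay in a compact subset of the region $x_1<\dots<x_N$, where the system is smooth. By the Arzel\`a--Ascoli theorem and uniqueness for \eqref{ext}, they converge as claimed.
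\end{proof}

\begin{remark}\label{rem:bound}
If the total variations are bounded at $t=0$, the required bound holds for some $T>0$ independent of $\varepsilon$, since the growth rates are at most $3C^2$. For nonnegative measures it holds for every~$T$. Indeed, $H=\iint e^{-|x-y|}\,d\mm(x)\,d\nn(y)$ is conserved: it equals $-\frac12\tr(A+B)$ for peakons, and it is the known invariant $\frac12\int(uv+u_xv_x)\,dx$ for classical solutions (see for instance \cite{LY}). Since $|u_x|\le u$, $|v_x|\le v$ and $uv\le H$, the growth rates are at most~$3H$. For peakons, such a bound also keeps the sites apart, and so guarantees existence on $[0,T]$.
\end{remark}

We can now solve \eqref{ext}. Take any initial values, with $(m_k,n_k,a_k)\ne0$ for each~$k$, and choose real numbers $m_k',n_k'$ such that
\[
2m_k'n_k'=m_kn_k-a_k .
\]
Replace site $k$ by four peakon sites of types $X,Y,X,Y$, all located at $x_k$, with the amplitudes
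\begin{equation}\label{four}
m_k-m_k',\qquad n_k',\qquad m_k',\qquad n_k-n_k' .
\end{equation}
Equation \eqref{jump} gives $4N$ initial jumps, some of which may be zero. Let $f_i(t)$ and $g_i(t)$ be the corresponding quotients of exponential polynomials from Theorem~\ref{thm:states}, and put $\hat f_k=f_{4k-3}+f_{4k-1}$ and $\hat g_k=g_{4k-2}+g_{4k}$.

\begin{theorem}\label{thm:overlap}
On its whole interval of existence, the solution of \eqref{ext} is given by
\[
e^{2x_k}=-\frac{F^-}{F^+},\qquad m_ke^{x_k}=\hat f_k^-,\qquad n_ke^{x_k}=\hat g_k^-,\qquad a_k=m_kn_k+2g_{4k-2}^+f_{4k-1}^-,
\]
where $F$ is any nonzero one of the four jumps that replace site~$k$. Every solution of \eqref{ext} is, for small $t\ge0$, a limit of non-overlapping peakon solutions. If $m_k,n_k\ge0$ and $|a_k|\le m_kn_k$ for all~$k$, then the solution exists for all $t\ge0$, and is a limit of pure non-overlapping solutions on every interval $[0,T]$.
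\end{theorem}

\begin{proof}
Move the four peakons \eqref{four} to the points $x_k+i\varepsilon/4$, $i=1,\dots,4$. For the resulting non-overlapping solution, $a_k^\varepsilon(0)=m_kn_k-2m_k'n_k'=a_k$. By Remark~\ref{rem:bound}, Theorem~\ref{thm:limit} applies on a short interval. On that interval the four stated identities hold for the approximate solutions up to $O(\varepsilon)$, because a peakon of amplitude $c$ at $x$ has a jump with coefficients $F^\pm=\mp ce^{\mp x}$. Solutions of \eqref{state} depend continuously on their initial values, so letting $\varepsilon\to0$ proves the identities for small $t\ge0$. Their left-hand sides are real-analytic in $t$ and their right-hand sides are meromorphic. Hence they hold on the whole interval of existence, where any singularities on the right are removable.

Under the sign conditions we can choose $0\le m_k'\le m_k$ and $0\le n_k'\le n_k$. The approximations are then pure, and by Remark~\ref{rem:bound} Theorem~\ref{thm:limit} applies for every~$T$.
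\end{proof}

\begin{remark}\label{rem:nonunique}
The functions $u$ and $v$ at $t=0$ do not determine $a_k$, so no rule for overlapping peakons in terms of $u$ and $v$ alone can agree with all limits of regular solutions. For example, when $N=1$ and $m_1(0)=n_1(0)=1$, $x_1(0)=0$, the system \eqref{ext} gives
\[
u=e^{at}e^{-|x-t|},\qquad v=e^{-at}e^{-|x-t|},
\]
with $a=a_1$ constant. Every $a\in[-1,1]$ arises from pure non-overlapping solutions whose initial data tend uniformly to $u=v=e^{-|x|}$.

In particular, it is in general not correct to use \eqref{ode} at an overlapping site. If a solution of \eqref{ode} with $u,v>0$ and no shocks also solves \eqref{ext}, then $a_k\equiv0$. This forces $n_ku(x_k)=m_kv(x_k)$ at every overlapping site, for all~$t$. The condition does hold when $u=v$, and the invariant set $m_k=n_k$, $a_k=0$ of \eqref{ext} carries the peakon ODEs of Novikov's equation \cite{HLS}.
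\end{remark}

\end{document}
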